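# Game options under nondominated uncertainty: duality and Borel hedges without continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the superhedging duality for game options in continuous time under volatility uncertainty. The payoffs need only be Borel in the path and right-continuous in time, and the wealth dynamics may be nonlinear. The main step is a minimax theorem for Dynkin games over a nondominated family of laws, which also covers jumps. The cancellation time and, for continuous prices, the portfolio can be chosen Borel.

## 1. Introduction

The buyer of a game option chooses an exercise time τ, and the seller chooses a cancellation time σ. The seller pays

$$R(\sigma,\tau)=L_\tau 1_{\{\tau\le\sigma\}}+U_\sigma 1_{\{\sigma<\tau\}},\qquad L\le U .$$

In a complete market the price is the value of a Dynkin game (Kifer [13]). Now suppose the law of the market is only known to lie in a set $\mathcal P$ of possibly mutually singular measures. Is the superhedging price the supremum over $\mathcal P$ of the Dynkin values? The difficulty is that one cancellation time must work in every model.

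### Previous results

- Dolinsky [6] proved the duality in discrete time for upper semicontinuous payoffs. He noted that the continuous-time problem was open for American and game options. Rodrigues [26] proved the American duality for measurable claims. That case has no cancellation time, hence no exchange of infimum and supremum.
- Dumitrescu, Quenez and Sulem [8] treated game options with nonlinear wealth dynamics when the models are dominated.
- Matoussi, Piozin and Possamaï [15] solved doubly reflected second-order BSDEs under uniform continuity in the path and structural conditions on the barriers. The corrigendum [16, §4.4] leaves open whether the solution is the superhedging price, a result its authors "strongly expect".
- For a single measure, right-continuous payoffs suffice for the Dynkin game to have a value (Lepeltier and Maingueneau [14]). For nondominated families, the strongest continuous-time results I know are those of Nutz and Zhang [21], Bayraktar and Yao [2] and Perninge [23] on controller–stopper games, and of Bayraktar and Yao [3] on Dynkin games. All use continuous paths, linear expectations, a modulus of continuity for the payoff as a function of the path, and continuity conditions on the models.

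### What is new

Theorem 1 proves the minimax identity with no continuity in the path, of either the payoffs or the models. It needs no compactness, no integrability uniform in $P$, and no Mokobodzki or separation condition. It allows jumps or, for continuous paths, a nonlinear BSDE evaluation. Theorems 2 and 3 give the superhedging duality, answering the questions in [6] and [16]. Section 7 shows that right-continuity in time cannot be dropped.

### Method

The key idea comes from Quenez and Sulem [25, §§4, 6]. A nonlinear Snell envelope is not reflected before it comes within ε of its obstacle. By BSDE comparison, this one hitting time is then nearly optimal against a whole family of models.

Their envelope solves a reflected BSDE under a reference measure. Here there is no reference measure, and value functions need not be Borel [20]. We replace the envelope by a Borel supersolution on the dyadic times, built by successive interpolation as in Urysohn's lemma. We then prove the hitting-time principle for this supersolution without knowing any regularity of its paths.

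Other ingredients also have precedents. Time grids are used in [3, 21], measurability through Picard iteration in [24], and strict comparison to exclude early stopping in [16]. The use of Borel majorants is in the spirit of Dellacherie's work on analytic gambling houses [5]. The passage from a supermartingale to a hedge follows [17, 19].

## 2. Setting and results

The horizon is 1. Let Ω be the Polish space of continuous, or of càdlàg, paths $[0,1]\to\mathbb R^d$ starting at 0. We use the following notation.

- $B$ is the canonical process and $\mathbb F=(\mathcal F_t)$ is its raw filtration.
- $\mathfrak P$ is the Polish space of probability measures on Ω. Stochastic calculus under $P$ uses the usual augmentation $\mathbb F^P_+$.
- $\mathcal T$ is the set of $[0,1]$-valued stopping times of the uncompleted filtration $(\mathcal F_{t+})$. These are Borel functions of the path.
- $\mathbb D_n=2^{-n}\mathbb Z\cap[0,1]$ and $\mathbb D=\bigcup_n\mathbb D_n$.
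- For $t\in\mathbb D$, $P^{t,\omega}$ is the conditional law of $P$ given $\mathcal F_t$, chosen $\mathcal B(\mathfrak P)\otimes\mathcal F_t$-measurable in $(P,\omega)$ [4, Cor. 7.27.1].

### Models

Throughout, $\mathcal P\subset\mathfrak P$ is nonempty and analytic. For $t\in\mathbb D\cap(0,1)$ we are given sets $\mathcal P(t,\omega)\subset\mathfrak P$, possibly empty. They depend only on $\omega_{\cdot\wedge t}$, and their elements are carried by the paths that equal ω on $[0,t]$. We assume:

**(A1)** The set $\{(\omega,Q):Q\in\mathcal P(t,\omega)\}$ is analytic.

**(A2)** If $P\in\mathcal P$, then $P^{t,\omega}\in\mathcal P(t,\omega)$ for $P$-a.e. ω.

**(A3)** Let $P\in\mathcal P$, and let ν be an $\mathcal F_t$-measurable kernel with $\nu(\omega)\in\mathcal P(t,\omega)$ $P$-a.s. Then there are $A_n\in\mathcal F_t$ with $P(A_n)\to1$ and
$$\int_{A_n}\nu(\omega)\,P(d\omega)+\int_{A_n^c}P^{t,\omega}\,P(d\omega)\in\mathcal P .$$

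With $A_n=\Omega$, these are the standard hypotheses for European claims. They hold for $G$-expectations and random $G$-expectations [20], for the strong formulation of volatility uncertainty [17], and for nonlinear Lévy processes [18].

### Payoffs

The processes $L\le U$ are real and $\mathbb F$-progressive, with $P$-a.s. right-continuous paths for each $P\in\mathcal P$. Since $R$ does not involve $U_1$, we set $U_1=L_1$. Put $\Lambda=\sup_{q\in\mathbb D}(|L_q|+|U_q|)$.

The following condition is used only for attainment.

**(LS)** If $\sigma_n\uparrow\sigma$ in $\mathcal T$, then $\liminf_n U_{\sigma_n}\ge U_\sigma$ $P$-a.s. for all $P\in\mathcal P$.

### Evaluations

Volatility uncertainty means the following condition.

**(V)** Paths are continuous, and under every $P\in\mathcal P$ the process $B$ is a local martingale with $d\langle B\rangle_t=a_t\,dt$.

By [11], the bracket of two semimartingales is a.s. a nonanticipative Borel functional of their paths, and this functional does not depend on the measure. So we take $a$ to be $\mathbb F$-predictable, positive semidefinite and independent of $P$. Write $|z|_t^2=z\cdot a_tz$, and let $a_t^\dagger$ be the pseudoinverse.

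We work in either of two cases.

- **Linear case.** Here $p=1$, $f=0$, and $\Lambda\in L^1(P)$ for each $P\in\mathcal P$. Condition (V) is not required.
- **Nonlinear case.** Here $p=2$ and (V) holds. The driver $f(t,\omega,y,z)$ is $\mathbb F$-progressive and, for some $\kappa>0$,
$$|f(t,y,z)-f(t,y',z')|\le\kappa\,(|y-y'|+|z-z'|_t).$$
Moreover $\Lambda+\int_0^1|f(t,0,0)|\,dt\in L^2(P)$ for each $P\in\mathcal P$.

Let $s\le t$, $\xi\in L^p(\mathcal F_t,P)$ and $\sigma\in\mathcal T$. In the nonlinear case, consider
$$Y_r=\xi+\int_r^t1_{\{u\le\sigma\}}f(u,Y_u,Z_u)\,du-\int_r^tZ_u\cdot dB_u-(M_t-M_r),$$
where $M$ is a martingale orthogonal to $B$. This BSDE has a unique square-integrable solution, to which the Picard iterates converge geometrically [9]. Set
$$\mathcal E^{P,\sigma}_{s,t}\xi=E^P[Y_s\mid\mathcal F_s].$$
In the linear case, set $\mathcal E^{P,\sigma}_{s,t}\xi=E^P[\xi\mid\mathcal F_s]$. We omit σ when $\sigma\equiv1$, and we omit $P$ when it is fixed. Define
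$$G^P(\sigma,\tau)=\mathcal E^{P,\sigma\wedge\tau}_{0,1}R(\sigma,\tau),\qquad v=\sup_{P\in\mathcal P}\,\sup_{\tau\in\mathcal T}\,\inf_{\sigma\in\mathcal T}G^P(\sigma,\tau).$$

**Theorem 1 (minimax).** *In both cases $v$ is finite and*
$$v=\inf_{\sigma\in\mathcal T}\,\sup_{P\in\mathcal P}\,\sup_{\tau\in\mathcal T}G^P(\sigma,\tau).$$
*Hence the three operations can be performed in any order. Under (LS) the displayed infimum is attained.*

*In the linear case, if all paths of $U$ are càdlàg without upward jumps, both values remain equal to $v$ when the players are restricted to $\mathbb F$-stopping times.*

Under (V), a *portfolio* is an $\mathbb F$-predictable process $Z$ with $\int_0^1|Z_t|_t^2\,dt<\infty$ $P$-a.s. for all $P\in\mathcal P$. The wealth from initial capital $x$ solves
$$V_t=x-\int_0^tf(r,V_r,Z_r)\,dr+\int_0^tZ_r\cdot dB_r .$$
The *superhedging price* π is the infimum of those $x$ for which some portfolio $Z$ and some $\sigma\in\mathcal T$ satisfy
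$$V_{t\wedge\sigma}\ge R(\sigma,t)\quad\text{for all }t\in[0,1],\ P\text{-a.s., for all }P\in\mathcal P. \tag{1}$$

Call $\mathcal P$ *saturated* if it contains every local martingale measure for $B$ that is equivalent to one of its elements. This holds for families defined by a constraint on $a$. It also holds for every family of complete models, such as the strong formulation.

**Theorem 2 (duality).** *In either case, assume (V) and that $\mathcal P$ is saturated. Then $\pi=v$. Under (LS) there is a superhedge with initial capital exactly $v$.*

For jumps we use the market assumptions of [19, 26]:

**(J)** $B$ is a σ-martingale under each $P\in\mathcal P$, and $\mathcal P$ contains every σ-martingale measure equivalent to one of its elements. Under each $P\in\mathcal P$, the jump compensator λ and the second characteristic $C=\int c\,d\,\mathrm{tr}\,C$ of $B$ satisfy
$$(|x|^2\wedge1)*\lambda\ \ll\ \int1_{\{\det c>0\}}\,d\,\mathrm{tr}\,C .$$

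Under (J), portfolios are $B$-integrable under each $P$. They are predictable for the universal completion $\mathbb G$ of $\mathbb F$, enlarged by the $\mathcal P$-polar sets.

**Theorem 3 (jumps).** *In the linear case under (J), the conclusions of Theorem 2 hold.*

## 3. The game under one measure

Fix $P\in\mathcal P$. Constants $C$ depend only on κ.

Consider two sets of data $(\xi,\sigma)$ and $(\xi',\sigma')$, and let $(Y',Z')$ be the solution for the second. The usual linearization of $f$ and Itô's formula give
$$\mathcal E^\sigma_{s,t}\xi-\mathcal E^{\sigma'}_{s,t}\xi'=E\Big[\Gamma_t(\xi-\xi')+\int_s^t\Gamma_r\big(1_{\{r\le\sigma\}}-1_{\{r\le\sigma'\}}\big)f(r,Y'_r,Z'_r)\,dr\,\Big|\,\mathcal F_s\Big]. \tag{2}$$
Here $\Gamma_s=1$ and $d\Gamma=\Gamma(\alpha\,dr+\gamma\cdot dB)$, with $|\alpha_r|\le\kappa$ and $|\gamma_r|_r\le\kappa$. Each conditional moment of $\sup\Gamma$ and of $\sup\Gamma^{-1}$ is bounded by a constant. In the linear case (2) holds with $\Gamma=1$.

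**Lemma 4.** *Put $\beta=2\kappa+\kappa^2$.*

*(a) The map $\mathcal E^\sigma_{s,t}$ is monotone, and*
$$|\mathcal E^\sigma_{s,t}\xi-\mathcal E^\sigma_{s,t}\xi'|^p\le e^{\beta(t-s)}E[|\xi-\xi'|^p\mid\mathcal F_s].$$

*(b) $|\mathcal E^\sigma_{s,t}\xi|^p\le C\,E[(|\xi|+\int_0^1|f(r,0,0)|dr)^p\mid\mathcal F_s]$.*

*(c) If $\xi=\xi'$ and $(s\vee\sigma)\wedge t=(s\vee\sigma')\wedge t$ on $A\in\mathcal F_s$, then $\mathcal E^\sigma_{s,t}\xi=\mathcal E^{\sigma'}_{s,t}\xi'$ on $A$.*

*(d) $\mathcal E^\sigma_{r,s}\mathcal E^\sigma_{s,t}=\mathcal E^\sigma_{r,t}$ for $r\le s\le t$.*

*(e) If $\xi\ge\xi'$, then $\big(E\sqrt{\xi-\xi'}\,\big)^2\le C\,E[\mathcal E^\sigma_{s,t}\xi-\mathcal E^\sigma_{s,t}\xi']$.*

*(f) Let $\sup_n|\xi_n|\in L^p$. Suppose that $\sigma_n\to\sigma$ and $\liminf\xi_n\ge\xi$ a.s. on $A\in\mathcal F_s$. Then $\liminf\mathcal E^{\sigma_n}_{s,t}\xi_n\ge\mathcal E^\sigma_{s,t}\xi$ a.s. on $A$. If $\xi_n\to\xi$ on $A$, the evaluations converge there.*

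*(g) Let θ be an $\mathbb F$-stopping time with values in a finite grid from $s$ to $t$. Let $X$ be $\mathbb F$-adapted and $p$-integrable on that grid. If $X_q\ge\mathcal E^\sigma_{q,q'}X_{q'}$ on $\{q<\theta\}$ for consecutive grid points $q<q'$, then $X_s\ge\mathcal E^{\sigma\wedge\theta}_{s,t}X_\theta$. The same holds with both inequalities reversed.*

*Proof.* Parts (a)–(c) follow from (2). For (b), take $\xi'=0$ and $\sigma'=0$.

For (d), let $r<s$. Formula (2) also holds for terminal values measurable for the augmented filtration. Apply it on $[r,s]$ to $Y_s$ and $E[Y_s|\mathcal F_s]$. By continuity, $\Gamma_s$ is $\mathcal F_s$-measurable up to null sets, so the difference vanishes.

For (e), Cauchy–Schwarz gives $(E\sqrt{\xi-\xi'})^2\le E[\Gamma_t^{-1}]\,E[\Gamma_t(\xi-\xi')]$.

For (f), let $(Y,Z)$ be the solution for $(\xi,\sigma)$. By (2), the difference of the evaluations is at least $-C\,E[\eta_n^p|\mathcal F_s]^{1/p}$, where
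$$\eta_n=(\xi-\xi_n)^++\int_s^t|1_{\{r\le\sigma_n\}}-1_{\{r\le\sigma\}}|\,|f(r,Y_r,Z_r)|\,dr .$$
Now apply conditional dominated convergence. The upper bound is symmetric.

For (g), part (c) gives $X_{q\wedge\theta}\ge\mathcal E^{\sigma\wedge\theta}_{q,q'}X_{q'\wedge\theta}$. Iterate using (a) and (d). ∎

### Two families of operators

For $s<t$ in $\mathbb D_n$, let $S^n_{s,t}$ be the backward composition of the maps
$$\xi\mapsto U_r\wedge\mathcal E_{r,r'}\xi$$
over consecutive points $r<r'$ of $\mathbb D_n\cap[s,t]$. By (a) and (d), $S^n_{s,t}\xi$ decreases in $n$.

Let θ be the first grid time $r<t$ with $S^n_{r,t}\xi=U_r$, and let $\theta=t$ if there is none. By (g),
$$S^n_{s,t}\xi=\mathcal E^\theta_{s,t}\big(U_\theta1_{\{\theta<t\}}+\xi1_{\{\theta=t\}}\big).$$
So by (b), the limit $S_{s,t}\xi=\lim_nS^n_{s,t}\xi$ exists a.s. and in $L^p$.

In the same way, let $J^n_{s,t}$ be the composition of the maps $\xi\mapsto L_r\vee S_{r,r'}\xi$. It increases in $n$ and takes values in $[L_s,U_s]$. Call its limit $J_{s,t}$. For $s=t$, all these operators are the identity.

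Property (a) is preserved by composition, by taking a minimum or maximum with a fixed variable, and by limits. Hence $S^n$, $S$, $J^n$ and $J$ all satisfy (a). In particular they are local on $\mathcal F_s$-measurable sets. Passing to the limit in the compositions gives, for dyadic $r<s<t$,
$$S_{r,s}S_{s,t}=S_{r,t},\qquad J_{r,s}J_{s,t}=J_{r,t},\qquad S_{s,t}\le\mathcal E_{s,t},\qquad S_{s,t}\le J_{s,t}. \tag{3}$$
The operators $\mathcal E^P_{s,t}$, $S^P_{s,t}$ and $J^P_{s,t}$ depend only on the restriction of $P$ to $\mathcal F_t$, because the Picard iterates do.

For $\sigma\in\mathcal T$, put $[\sigma]_n=1\wedge2^{-n}(\lfloor2^n\sigma\rfloor+1)$. These are $\mathbb D_n$-valued $\mathbb F$-stopping times. They decrease to σ and are strictly larger than σ on $\{\sigma<1\}$.

**Lemma 5.** *We have $J^P_{0,1}L_1\le\sup_\tau\inf_{\sigma\in\mathcal T}G^P(\sigma,\tau)$, where τ ranges over the $\mathbb F$-stopping times.*

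*Proof.* Fix $m$ and put $x_r=J^m_{r,1}L_1$ for $r\in\mathbb D_m$. Let τ be the first $r\in\mathbb D_m$ with $x_r=L_r$. For dyadic $q$ strictly between consecutive points $r<r'$ of $\mathbb D_m$, put $x_q=S_{q,r'}x_{r'}$. On $\{r<\tau\}$ this formula also holds at $q=r$.

Then $x\le U$. For $n\ge m$ and consecutive points $q<q'$ of $\mathbb D_n$, (3) gives $x_q\le\mathcal E_{q,q'}x_{q'}$ on $\{q<\tau\}$. So for $\sigma\in\mathcal T$, Lemma 4(g) gives
$$x_0\le\mathcal E^{[\sigma]_n\wedge\tau}_{0,1}x_{[\sigma]_n\wedge\tau}\le G^P([\sigma]_n,\tau).$$
By right-continuity, $R([\sigma]_n,\tau)\to R(\sigma,\tau)$. Hence $x_0\le G^P(\sigma,\tau)$ by Lemma 4(f). Let $m\to\infty$. ∎

## 4. A Borel supersolution

**Lemma 6.** *Let $s<t$ be dyadic, and let ξ be $\mathcal F_t$-measurable and in $L^p(P)$ for all $P\in\mathcal P$. There is a Borel function $j:\mathfrak P\to\mathbb R$ such that $J^P_{s,t}\xi=j(P^{s,\cdot})$ $P$-a.s. for all $P\in\mathcal P$.*

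*Proof.* Call a family $(\zeta^P)_{P\in\mathcal P}$ *uniform* if there is one Borel function $x$ such that $\zeta^P(\omega)=x(P^{s,\omega},\omega)$ $P$-a.s. for each $P$. For processes, add a time variable and require equality $P\otimes dt$-a.e.

Uniformity is preserved by Borel functions of countably many families, hence by a.e. limits. It is also preserved by time integration.

It is preserved by $E^P[\,\cdot\,|\mathcal F_q]$ for dyadic $q\ge s$. To see this, put
$$x'(Q,\omega)=\int x(Q,\omega')\,Q^{q,\omega}(d\omega'),$$
with value 0 if the integral does not converge. For $P$-a.e. ω, the map $P^{s,\cdot}$ is $P^{s,\omega}$-a.s. equal to $P^{s,\omega}$. Disintegrating $P$ at time $s$ therefore gives
$$E^P[1_Ax'(P^{s,\cdot},\cdot)]=E^P[1_Ax(P^{s,\cdot},\cdot)]\qquad\text{for }A\in\mathcal F_q .$$

Next, $\mathcal E^P_{r,r'}$ preserves uniformity for dyadic $s\le r<r'$. Only the nonlinear case remains to be checked. Suppose that the terminal value ζ and a Picard iterate $(y,z)$ are uniform. Let $N$ be the càdlàg martingale with terminal value $\zeta+\int_r^{r'}f(u,y_u,z_u)du$. Its path consists of right limits of conditional expectations at dyadic times, so it is uniform. The next iterate is
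$$Y_u=N_u-\int_r^uf(\cdot,y,z),\qquad Z_u=a_u^\dagger\,\frac{d[N,B]_u}{du}.$$
It is uniform by the pathwise construction of brackets. The iterates converge geometrically in $L^2$, hence a.e. So the solution is uniform, and so is $\mathcal E^P_{r,r'}\zeta=E^P[\zeta+\int_r^{r'}f(u,Y_u,Z_u)du\,|\,\mathcal F_r]$.

It follows that $J^P_{s,t}\xi$ is uniform, with some function $x$. Since it is $\mathcal F_s$-measurable, we can take $j(Q)=\int x(Q,\omega)\,Q(d\omega)$, again with value 0 if the integral does not converge. ∎

A function $u$ is *upper semianalytic* if every set $\{u>c\}$ is analytic, and *lower semianalytic* if $-u$ is upper semianalytic. We use the first reflection theorem in its dual form [12, Thm. 35.10].

> **Reflection theorem.** Let $\mathcal X$ be Polish and let Φ be a collection of subsets of $\mathcal X$. Suppose that for every Polish Θ and every analytic $\Sigma\subset\Theta\times\mathcal X$, the set $\{e\in\Theta:\Sigma_e\in\Phi\}$ is coanalytic. Then every analytic member of Φ is contained in a Borel member of Φ.

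Let $\mathcal W_t$ be the set of $\mathcal F_t$-measurable functions $w$ with $L_t\le w\le U_t$. For dyadic $s<t$, $g\in\mathcal W_s$ and $h\in\mathcal W_t$, write $g\succeq h$ if
$$g\ge J^P_{s,t}h\quad P\text{-a.s. for all }P\in\mathcal P.$$
By (3), this relation is transitive.

**Lemma 7 (interpolation).** *Let $s<q<t$ be dyadic, $g\in\mathcal W_s$ and $h\in\mathcal W_t$. If $g\succeq h$, there is $w\in\mathcal W_q$ with $g\succeq w\succeq h$.*

*Proof.* **Step 1: an upper semianalytic interpolant.** Take $j$ from Lemma 6 for $J_{q,t}h$, and set
$$\varphi(\omega,Q)=L_q(\omega)\vee\big(j(Q)\wedge U_q(\omega)\big),\qquad u(\omega)=\sup_{Q\in\mathcal P(q,\omega)}\varphi(\omega,Q).$$
Put $u=L_q$ where $\mathcal P(q,\omega)$ is empty. By (A1), $u$ is upper semianalytic, and it depends only on $\omega_{\cdot\wedge q}$. We claim that, for every $P\in\mathcal P$,
$$u\ge J^P_{q,t}h\qquad\text{and}\qquad g\ge J^P_{s,q}u\qquad P\text{-a.s.} \tag{4}$$
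The first inequality follows from (A2).

For the second, fix $\delta>0$. By (A2), $\mathcal P(q,\omega)$ is nonempty $P$-a.s. The selection theorem [4, Prop. 7.50] gives a universally measurable δ-optimal selector. Evaluate it at the stopped path and modify it on a null set. This yields an $\mathcal F_q$-measurable kernel ν with $\nu(\omega)\in\mathcal P(q,\omega)$ and $\varphi(\omega,\nu(\omega))\ge u(\omega)-\delta$, $P$-a.s.

Let $A_n$ be the sets and $P_n\in\mathcal P$ the measures given by (A3). Then $P_n=P$ on $\mathcal F_q$, and $P_n^{q,\cdot}=\nu$ a.s. on $A_n$. Since $J^{P_n}_{q,t}h$ lies in $[L_q,U_q]$, it equals $\varphi(\cdot,\nu)$ a.s. on $A_n$. Therefore
$$g\ge J^{P_n}_{s,t}h=J^P_{s,q}\big(J^{P_n}_{q,t}h\big)\ge J^P_{s,q}\big((u-\delta)1_{A_n}+L_q1_{A_n^c}\big).$$
Let $n\to\infty$ and then $\delta\to0$. This proves (4).

**Step 2: a Borel majorant.** For $w\in L^p(\mathcal F_q,P)$, put
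$$H(P,w)=E^P\big[(J^P_{s,q}w-g)^+\big].$$
Let $(\phi_k)$ list the rational simple functions over a countable algebra generating $\mathcal F_q$. They are dense in every $L^p(\mathcal F_q,P)$. Since $J$ is monotone and Lipschitz,
$$H(P,w)=\sup_k\Big\{H(P,\phi_k)-e^\beta\|(\phi_k-w)^+\|_{L^p(P)}\Big\}. \tag{5}$$
Indeed, "≥" follows from $\phi_k\le w+(\phi_k-w)^+$, and "≤" follows from density. By Lemma 6, each $H(\cdot,\phi_k)$ is the restriction to $\mathcal P$ of a Borel function on $\mathfrak P$.

Let $\mathcal X=\Omega\times\mathbb Q$, with $\mathbb Q$ discrete. For $A\subset\mathcal X$, put
$$w_A(\omega)=L_q(\omega)\vee\Big(U_q(\omega)\wedge\sup\{c:(\omega_{\cdot\wedge q},c)\in A\}\Big).$$
Let Φ consist of the analytic sets $A$ with $H(P,w_A)=0$ for all $P\in\mathcal P$.

Let $\Sigma\subset\Theta\times\mathcal X$ be analytic. Then $(e,\omega)\mapsto w_{\Sigma_e}(\omega)$ is upper semianalytic. Integration against a Borel kernel preserves lower semianalyticity [4, Prop. 7.48]. So $(e,P)\mapsto\|(\phi_k-w_{\Sigma_e})^+\|_{L^p(P)}$ is lower semianalytic. By (5), the set
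$$\{(e,P):P\in\mathcal P,\ H(P,w_{\Sigma_e})>0\}$$
is analytic. Its projection is $\{e:\Sigma_e\notin\Phi\}$, so the reflection theorem applies to Φ.

The analytic set $A=\{(\omega,c):c<u(\omega)\}$ has $w_A=u$, and it belongs to Φ by (4). Choose a Borel set $A'\supset A$ in Φ and put $w=w_{A'}$. Then $w\in\mathcal W_q$ and $g\succeq w$. Also $w\ge u$, so $w\succeq h$ by (4). ∎

Now put
$$v_0=\sup_{P\in\mathcal P}J^P_{0,1}L_1 .$$
Since $\mathcal F_0$ is trivial, $L_0$ and $U_0$ are constants, and $v_0\in[L_0,U_0]$. By Lemma 5, $v_0\le v$.

Set $W_0=v_0$ and $W_1=L_1$, so that $W_0\succeq W_1$. Apply Lemma 7 at successive midpoints. By transitivity and (3), we obtain $W_q\in\mathcal W_q$ for all $q\in\mathbb D$, with
$$W_s\ge S^P_{s,t}W_t\quad P\text{-a.s., for all }s<t\text{ in }\mathbb D\text{ and all }P\in\mathcal P. \tag{6}$$

## 5. The hitting time

**Proposition 8.** *Let $\varepsilon>0$, or let $\varepsilon=0$ and assume (LS). There are $\rho\in\mathcal T$ and an $\mathbb F$-adapted process $(X_q)_{q\in\mathbb D}$ with $X_0=v_0$ such that, a.s. under every $P\in\mathcal P$:*

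*(i) $|X_q|\le\Lambda+\varepsilon$;*

*(ii) $X_q\ge L_q$ if $q<\rho$, and $X_q\ge U_\rho-\varepsilon$ if $q>\rho$ or $q=1$;*

*(iii) $X_s\ge\mathcal E^{P,\rho}_{s,t}X_t$ for all $s<t$ in $\mathbb D$.*

*Proof.* First let $\varepsilon>0$. Define
$$D=\{q\in\mathbb D:W_q>U_q-\varepsilon\},\qquad\rho=\inf D,$$
$$X_q=W_q1_{\{q\le\rho\}}+(U_\rho-\varepsilon)1_{\{q>\rho\}}.$$
The random set $D$ contains 1, and $\{\rho<t\}\in\mathcal F_t$ for every $t$. So $\rho\in\mathcal T$, the process $X$ is $\mathbb F$-adapted, and (i) and (ii) hold.

To prove (iii), fix $P$ and $s<t$. On $\{\rho<s\}$ it holds with equality, by Lemma 4(c). It remains to treat $\{\rho\ge s\}$.

**Step 1: an auxiliary stopping problem.** Take $n$ with $s,t\in\mathbb D_n$, and let
$$\theta=\theta_n=\min\big(\{t\}\cup(D\cap\mathbb D_n\cap[s,t])\big).$$
For $k\ge n$, define $y^k$ backward on $\mathbb D_k\cap[s,t]$ by
$$y^k_q=W_\theta\ \text{ on }\{\theta\le q\},\qquad y^k_q=U_q\wedge\mathcal E_{q,q'}y^k_{q'}\ \text{ on }\{\theta>q\},$$
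where $q'=q+2^{-k}$.

Let $r<r'$ be consecutive in $\mathbb D_n$ and let $r\le q<r'$. The event $\{\theta>q\}=\{\theta\ge r'\}$ belongs to $\mathcal F_r$. On it, locality gives $y^k_q=S^k_{q,r'}y^k_{r'}$. By backward induction on $r'$, we get $y^k_q\to y_q$ in $L^p$ as $k\to\infty$, where
$$y_q=W_\theta\ \text{ on }\{\theta\le q\},\qquad y_q=S_{q,r'}y_{r'}\ \text{ on }\{\theta>q\}.$$
The same induction and (6) give the first inequality below, and (3) gives the second:
$$y_q\le W_{q\wedge\theta},\qquad\quad y_q\le\mathcal E_{q,q'}y_{q'}\ \text{ on }\{\theta>q\}. \tag{7}$$

**Step 2: optimal rules rarely stop before $\theta\wedge\rho$.** Let $\sigma_k$ be the first $q\in\mathbb D_k\cap[s,t]$ with $q=\theta$ or $y^k_q=U_q$. By Lemma 4(g),
$$y^k_s=\mathcal E^{\sigma_k}_{s,t}\,y^k_{\sigma_k},\qquad y_s\le\mathcal E^{\sigma_k}_{s,t}\,y_{\sigma_k}.$$
On $\{\sigma_k=\theta\}$ the two terminal values agree. On $\{\sigma_k<\theta\}$ their difference is at least $U_{\sigma_k}-W_{\sigma_k}$, by (7). This is nonnegative, and it is at least ε if $\sigma_k<\rho$. Lemma 4(e) now gives
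$$\varepsilon\,P(\sigma_k<\theta\wedge\rho)^2\le C\,E[y^k_s-y_s]\longrightarrow0\qquad(k\to\infty).$$

**Step 3: passage to the limit.** For each $n$, choose $k$ so that
$$P(\sigma_k<\theta_n\wedge\rho)+E|y^k_s-y_s|\le2^{-n}.$$
Write $\sigma^n$ for this $\sigma_k$, and put
$$\xi_n=y^k_{\sigma_k}=U_{\sigma^n}1_{\{\sigma^n<\theta_n\}}+W_{\theta_n}1_{\{\sigma^n=\theta_n\}}.$$
By Borel–Cantelli and (7), almost surely
$$\theta_n\wedge\rho\le\sigma^n\le\theta_n\ \text{ for large }n,\qquad\limsup_n\mathcal E^{\sigma^n}_{s,t}\xi_n\le W_s .$$

On $\{\rho\ge s\}$ we have $\theta_n\downarrow\rho\wedge t$, so $\sigma^n\to\rho\wedge t$. There are two cases.

- If $\rho\ge t$, then eventually $\sigma^n=\theta_n=t$ and $\xi_n=W_t=X_t$.
- If $s\le\rho<t$, then eventually $\theta_n\in D$ and $\sigma^n\ge\rho$. So $\xi_n\ge U_{\sigma^n}-\varepsilon$, which tends to $U_\rho-\varepsilon=X_t$ by right-continuity.

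Since $|\xi_n|\le\Lambda$, Lemma 4(f) gives $\mathcal E^\rho_{s,t}X_t\le W_s=X_s$ on $\{\rho\ge s\}$. This proves (iii).

**The case ε = 0.** Let $(\rho_n,X^n)$ be the pair just constructed for $\varepsilon=1/n$. Then $\rho_n$ increases to some $\rho\in\mathcal T$. Put $X_q=\liminf_nX^n_q$. Property (i) is clear, and (iii) follows from Lemma 4(f). If $q<\rho$, then $X_q=W_q\ge L_q$. If $q>\rho$ or $q=1$, then $X_q\ge\liminf_n U_{\rho_n}\ge U_\rho$ by (LS). ∎

**Proof of Theorem 1.** Take $(\rho,X)$ from Proposition 8. For $P\in\mathcal P$ and $\tau\in\mathcal T$, Lemma 4(g) gives $v_0\ge\mathcal E^{\rho\wedge[\tau]_n}_{0,1}X_{[\tau]_n}$. By (ii) and the right-continuity of $L$,
$$\liminf_nX_{[\tau]_n}\ge\bar R-\varepsilon,\qquad\text{where }\ \bar R=L_\tau1_{\{\tau<\rho\}}+U_\rho1_{\{\tau\ge\rho\}}\ge R(\rho,\tau).$$
By Lemma 4(a) and (f),
$$G^P(\rho,\tau)\le\mathcal E^{P,\rho\wedge\tau}_{0,1}\bar R\le v_0+e^\beta\varepsilon. \tag{8}$$
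The time ρ depends on neither $P$ nor τ. Hence
$$v_0\le v\le\inf_\sigma\sup_P\sup_\tau G^P(\sigma,\tau)\le v_0 .$$
Under (LS), take $\varepsilon=0$ to get attainment.

For the last assertion, put $m_t=\sup_{\rho\le r\le t}U_r$ for $t\ge\rho$. This process is continuous, because $U$ has no upward jumps. Let
$$\sigma=1\wedge\inf\{t\ge\rho:m_t\ge U_\rho+\varepsilon\},\qquad\varepsilon>0 .$$
For $t<1$ we have $\{\sigma\le t\}=\{\rho<t,\ m_t\ge U_\rho+\varepsilon\}\in\mathcal F_t$. So σ is an $\mathbb F$-stopping time. Moreover $R(\sigma,\tau)\le\bar R+\varepsilon$. By (8), the restricted upper value is at most $v_0$. By Lemma 5, the restricted lower value is at least $v_0$. ∎

## 6. Hedging

Take $(\rho,X)$ from Proposition 8, and recall that $X_0=v_0=v$. Put $\hat f(t,y,z)=1_{\{t\le\rho\}}f(t,y,z)$, and define
$$\bar X_t=\limsup_{q\to t,\ q>t,\ q\in\mathbb D}X_q\quad(t<1),\qquad\bar X_1=X_1 .$$
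By (ii), a.s. under every $P\in\mathcal P$,
$$\bar X_t\ge L_t\ \text{ for }t<\rho,\qquad\bar X_\rho\ge U_\rho-\varepsilon. \tag{9}$$

In the linear case, classical regularization shows that $\bar X$ is a càdlàg supermartingale under each $P$, with $E^P\bar X_0\le v$. The nonlinear counterpart is a version of Peng's decomposition theorem [22], which we prove directly.

**Lemma 9.** *Assume (V). There is a portfolio $Z$ such that the following hold under every $P\in\mathcal P$. The process $\bar X$ is a càdlàg semimartingale, $E^P\bar X_0\le v$, $d[\bar X,B]=aZ\,dt$, and*
$$\Xi=\bar X+\int_0^\cdot\hat f(r,\bar X_r,Z_r)\,dr$$
*is a local supermartingale.*

*Proof.* In the linear case only the construction of $Z$ in Step 2 is needed. So consider the nonlinear case, and fix $P$.

**Step 1: one linearization for all grids.** Work in the Hilbert space of predictable pairs $(b,w)$ with squared norm $E\int_0^1(b_r^2+|w_r|_r^2)\,dr$. Let $\mathcal C$ be the set of pairs for which
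$$\Gamma=1+\int_0^\cdot b_r\,dr+\int_0^\cdot w_r\cdot dB_r\qquad\text{satisfies}\qquad|b_r|\le\kappa\Gamma_r,\quad|w_r|_r\le\kappa\Gamma_r\quad\text{a.e.}$$
This set is closed and convex. Each such Γ is a strictly positive stochastic exponential with bounded coefficients. So $\mathcal C$ is bounded, and hence weakly compact.

Fix progressive $(\bar y,\bar z)$ with $E\int_0^1(\bar y_r^2+|\bar z_r|_r^2)\,dr<\infty$. For $q\in\mathbb D$, put
$$N_q=\Gamma_qX_q+\int_0^q\big(\Gamma_r\hat f(r,\bar y_r,\bar z_r)-b_r\bar y_r-w_r\cdot a_r\bar z_r\big)\,dr .$$
The map $(b,w)\mapsto N_q\in L^1(\mathcal F_q,P)$ is affine and continuous. Let $\mathcal C_n\subset\mathcal C$ be the set of pairs for which $N$ is a supermartingale on $\mathbb D_n$. These sets are closed, convex and decreasing in $n$.

They are also nonempty. On each interval $[q,q']$ of $\mathbb D_n$, let $(Y,Z')$ solve the BSDE with driver $\hat f$ and terminal value $X_{q'}$. Write
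$$\hat f(r,Y,Z')=\hat f(r,\bar y,\bar z)+\alpha(Y-\bar y)+\gamma\cdot a(Z'-\bar z),\qquad|\alpha_r|\le\kappa,\quad|\gamma_r|_r\le\kappa .$$
Take $(b,w)=(\Gamma\alpha,\Gamma\gamma)$. Then Itô's formula and (iii) give
$$E[N_{q'}-N_q\mid\mathcal F_q]=\Gamma_q\big(\mathcal E^\rho_{q,q'}X_{q'}-X_q\big)\le0 .$$

By compactness, some pair lies in every $\mathcal C_n$. For that pair, $N$ is a supermartingale on $\mathbb D$. Its right limits form a càdlàg supermartingale $\bar N$ with $E\bar N_0\le v$.

**Step 2: the portfolio.** Apply Step 1 with $(\bar y,\bar z)=(0,0)$. It shows that $\bar X$ is a càdlàg semimartingale with $E\bar X_0\le v$. By the Kunita–Watanabe decomposition, $d[\bar X,B]=aZ\,dt$ for some $Z$ with $\int_0^1|Z_r|_r^2\,dr<\infty$.

For $q\in\mathbb D$, the pathwise bracket gives an $\mathcal F_q$-measurable version $I_q$ of $[\bar X,B]_q$ that does not depend on $P$. Let $t_n$ be the largest point of $\mathbb D_n$ strictly below $t$. We may then take
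$$Z_t=a_t^\dagger\lim_n2^n\big(I_{t_n}-I_{t_n-2^{-n}}\big),$$
with $Z_t=0$ where this is undefined. This process is $\mathbb F$-predictable and does not depend on $P$.

**Step 3: the drift.** Let $\tau_k=1\wedge\inf\{t:\int_0^t|Z_r|_r^2dr\ge k\}$. Apply Step 1 with $(\bar y,\bar z)=(\bar X,Z1_{[0,\tau_k]})$. On $[0,\tau_k]$, integration by parts gives
$$d\bar N=\Gamma\,d\Xi+\bar X_-\,w\cdot dB .$$
Since Γ is continuous and strictly positive, Ξ stopped at $\tau_k$ is a local supermartingale. Let $k\to\infty$. ∎

**Proof of Theorem 2.** *Upper bound.* Fix $P\in\mathcal P$. By saturation and Lemma 9, Ξ is a local supermartingale under every local martingale measure equivalent to $P$. The optional decomposition theorem [10, Thm. 1] states that such a process has the form
$$\Xi=\Xi_0+\int_0^\cdot Z^P\cdot dB-K,$$
with $K$ adapted and nondecreasing. Taking brackets with the continuous process $B$ gives $aZ^P=aZ$ a.e. So we may replace $Z^P$ by $Z$.

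Multiplying $P$ by a bounded, strictly positive, $\mathcal F_{0+}$-measurable density gives another element of $\mathcal P$. The mean of $\bar X_0$ is at most $v$ under all these measures. Hence $\bar X_0\le v$ $P$-a.s.

Let $V$ be the wealth from capital $x=v+e^\kappa\varepsilon$ and portfolio $Z$. On $[0,\rho]$, the difference $\Delta=V-\bar X$ satisfies
$$d\Delta=-\alpha\Delta\,dt+dK,\qquad|\alpha|\le\kappa,\qquad\Delta_0\ge e^\kappa\varepsilon .$$
Therefore $\Delta\ge\varepsilon$ on $[0,\rho]$. By (9), the pair $(Z,\rho)$ satisfies (1). It does not depend on $P$, so $\pi\le v$. Under (LS), take $\varepsilon=0$.

*Lower bound.* Let $(x,Z,\sigma)$ satisfy (1), and fix $P$ and τ. Let $Y$ solve the equation defining $G^P(\sigma,\tau)$, so that $Y_{\sigma\wedge\tau}=R(\sigma,\tau)$.

In the nonlinear case, linearization gives Γ as in (2) such that $\Gamma(V-Y)$, stopped at $\sigma\wedge\tau$, is a local martingale. It is bounded below by the integrable variable $-\sup\Gamma\cdot(\Lambda+\sup|Y|)$, so it is a supermartingale. Its terminal value is nonnegative. Hence $x\ge E^PY_0=G^P(\sigma,\tau)$.

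In the linear case, $V_{\cdot\wedge\sigma}\ge-\Lambda$ is itself a supermartingale, with the same conclusion. Thus $x\ge v$. ∎

**Proof of Theorem 3.** We use the robust optional decomposition [19, Thm. 2.4], in the multidimensional form given in [26]. It states the following under (J). If a càdlàg $\mathbb G_+$-adapted process is a supermartingale under every $P\in\mathcal P$, then there is one portfolio $Z$ such that the process minus $\int Z\cdot dB$ is nonincreasing $P$-a.s. for all $P\in\mathcal P$.

Apply this to $\bar X$, modified on a polar set so that all its paths are càdlàg. As above, saturation gives $\bar X_0\le v$. By (9), the triple $(v+\varepsilon,Z,\rho)$ satisfies (1).

Conversely, under (1) the stopped wealth is a σ-martingale bounded below by $-\Lambda\in L^1(P)$. It is therefore a supermartingale [1]. So $x\ge E^PR(\sigma,\tau)$ for all $P$ and τ, and $x\ge v$. ∎

## 7. Consequences and limits

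**Controller–stopper games.** In the linear case, suppose $U$ is bounded below by a constant $c$, and put $L_t=c$ for $t<1$. Then $R(\sigma,\tau)\le R(\sigma,1)=U_\sigma$, so Theorem 1 gives
$$\inf_\sigma\sup_PE^P[U_\sigma]=\sup_P\inf_\sigma E^P[U_\sigma].$$
If $U$ is càdlàg without upward jumps, this holds with $\mathbb F$-stopping times. Thus the value theorem of Nutz and Zhang [21, Thm. 3.4(ii)] needs none of the three moduli of continuity assumed there.

**The question in [16].** The models of [15] are the strong-formulation laws that satisfy $P$-dependent volatility bounds and a moment condition on $f(\cdot,0,0)$. Define $\mathcal P(t,\omega)$ by the same conditions on $[t,1]$.

The full strong formulation satisfies (A1)–(A3) by [17]. The extra conditions are Borel and survive conditioning, so (A1) and (A2) persist. For (A3), let $A_n$ be the set of ω for which, under $\nu(\omega)$, we have $n^{-1}I\le a\le nI$ on $[t,1]$ and the moment is at most $n$. These models are complete, so the family is saturated.

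The representation formula of [15, 16] gives $Y_0=\sup_Py_0^P$ for the second-order solution, where $y^P$ solves the doubly reflected BSDE under $P$. The number $y_0^P$ is the value of the game $G^P$ [7]. Hence $Y_0=v$, and Theorem 2 identifies $Y_0$ with the superhedging price.

**Right-continuity cannot be dropped, even at one time.** On the càdlàg path space, let $\omega^u=1_{[u,1]}$ for $0<u<1$. Let $\mathcal P=\{\delta_{\omega^u}:0<u<1\}$, and let $\mathcal P(t,\omega)$ consist of those elements whose path agrees with ω on $[0,t]$. Then (A1)–(A3) hold. Take $f=0$ and
$$L_t=1_{\{t=1\}},\qquad U_t=1-1_{\{0<t<1,\ B_t=0\}} .$$
Under every model, $U$ is right-continuous except at $t=0$. Under $\delta_{\omega^u}$, cancelling at $u/2$ costs nothing, so $v=0$.

Suppose some $\sigma\in\mathcal T$ had $U_\sigma=0$ in every model. Then $0<\sigma(\omega^u)<u$ for all $u$. Put $c=\sigma(\omega^{1/2})$. The paths $\omega^c$ and $\omega^{1/2}$ agree on $[0,c)$, and $\sigma(\omega^c)<c$. This forces $\sigma(\omega^{1/2})<c$, a contradiction. So the upper value is 1.

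**Scope.** We do not assert that a worst-case model exists; [3, 21] obtain one under compactness. The hypotheses on the models in [2, 3, 23] are formulated differently, and we do not claim that they imply (A1)–(A3).

## References

1. J.-P. Ansel, C. Stricker, Couverture des actifs contingents et prix maximum, *Ann. Inst. H. Poincaré Probab. Statist.* 30 (1994).
2. E. Bayraktar, S. Yao, On the robust optimal stopping problem, *SIAM J. Control Optim.* 52 (2014).
3. E. Bayraktar, S. Yao, On the robust Dynkin game, *Ann. Appl. Probab.* 27 (2017).
4. D. Bertsekas, S. Shreve, *Stochastic Optimal Control: The Discrete-Time Case*, Academic Press, 1978.
5. C. Dellacherie, Quelques résultats sur les maisons de jeux analytiques, *Lecture Notes in Math.* 1123 (1985), 222–229.
6. Y. Dolinsky, Hedging of game options under model uncertainty in discrete time, *Electron. Commun. Probab.* 19 (2014).
7. R. Dumitrescu, M.-C. Quenez, A. Sulem, Generalized Dynkin games and doubly reflected BSDEs with jumps, *Electron. J. Probab.* 21 (2016).
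8. R. Dumitrescu, M.-C. Quenez, A. Sulem, Game options in an imperfect market with default, *SIAM J. Financial Math.* 8 (2017).
9. N. El Karoui, S.-J. Huang, A general result of existence and uniqueness of backward stochastic differential equations, *Pitman Res. Notes Math.* 364 (1997).
10. H. Föllmer, Yu. Kabanov, Optional decomposition and Lagrange multipliers, *Finance Stoch.* 2 (1998).
11. R. Karandikar, On pathwise stochastic integration, *Stochastic Process. Appl.* 57 (1995).
12. A. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
13. Yu. Kifer, Game options, *Finance Stoch.* 4 (2000).
14. J.-P. Lepeltier, M. A. Maingueneau, Le jeu de Dynkin en théorie générale sans l'hypothèse de Mokobodski, *Stochastics* 13 (1984).
15. A. Matoussi, L. Piozin, D. Possamaï, Second-order BSDEs with general reflection and game options under uncertainty, *Stochastic Process. Appl.* 124 (2014).
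16. A. Matoussi, D. Possamaï, C. Zhou, Corrigendum for "Second-order reflected backward stochastic differential equations" and "Second-order BSDEs with general reflection and game options under uncertainty", arXiv:1706.08588.
17. A. Neufeld, M. Nutz, Superreplication under volatility uncertainty for measurable claims, *Electron. J. Probab.* 18 (2013).
18. A. Neufeld, M. Nutz, Nonlinear Lévy processes and their characteristics, *Trans. Amer. Math. Soc.* 369 (2017).
19. M. Nutz, Robust superhedging with jumps and diffusion, *Stochastic Process. Appl.* 125 (2015).
20. M. Nutz, R. van Handel, Constructing sublinear expectations on path space, *Stochastic Process. Appl.* 123 (2013).
21. M. Nutz, J. Zhang, Optimal stopping under adverse nonlinear expectation and related games, *Ann. Appl. Probab.* 25 (2015).
22. S. Peng, Monotonic limit theorem of BSDE and nonlinear decomposition theorem of Doob–Meyer's type, *Probab. Theory Related Fields* 113 (1999).
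23. M. Perninge, Feedback stopping rules in path-dependent controller–stopper games, arXiv:2607.22882; see also arXiv:2606.10494.
24. D. Possamaï, X. Tan, C. Zhou, Stochastic control for a class of nonlinear kernels and applications, *Ann. Probab.* 46 (2018).
25. M.-C. Quenez, A. Sulem, Reflected BSDEs and robust optimal stopping for dynamic risk measures with jumps, *Stochastic Process. Appl.* 124 (2014); preprint, December 2012.
26. M. Rodrigues, Robust hedging of American options via aggregated Snell envelopes, arXiv:2506.14553.
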